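\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\ka}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp growth conditions for isometric liftings]{Sharp growth conditions for high order isometric liftings and dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $m\ge2$ we characterize the nondecreasing doubling sequences $w$ such that each Hilbert space operator with $\|T^n\|=O(w(n))$ has an $m$-isometric lifting. For odd $m$ the same criterion governs invertible $m$-isometric dilations. The best order for the growth $n^\alpha$, $\alpha\ge1/4$, is $\lfloor2\alpha\rfloor+3$. The growth $\sqrt n/(\log\log n)^{\gamma}$ guarantees a $3$-isometric lifting exactly when $\gamma>1/2$.
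\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Let $\h\subset\ka$ be complex Hilbert spaces, let $P_\h$ be the orthogonal projection of $\ka$ onto $\h$, and consider bounded operators $T\in\B(\h)$ and $S\in\B(\ka)$. The operator $S$ is a \emph{lifting} of $T$ when $P_\h S=TP_\h$, and a \emph{dilation} of $T$ when $P_\h S^n|_\h=T^n$ for $n\ge0$. Every lifting is a dilation. One calls $S$ \emph{expansive} if $S^*S\ge I$, and \emph{analytic} if $\bigcap_nS^n\ka=\{0\}$.

An \emph{$m$-isometry} is an operator $S$ with $\sum_{j=0}^m(-1)^j\binom mjS^{*j}S^j=0$; see \cite{AS}. Equivalently, there are operators $B_k\in\B(\ka)$ such that
\begin{equation}\label{eq:B}
S^{*n}S^n=\sum_{k=0}^{m-1}n^kB_k,\qquad n\ge0 .
\end{equation}
So the estimate $\|T^n\|^2=O(n^{m-1})$ is necessary for $T$ to have an $m$-isometric dilation. It is sufficient for the class of $m$-convex operators (\cite{BMS} for $m=2$, \cite{S1} in general).

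For arbitrary operators, Badea, M\"uller and Suciu \cite{BMS} proved that $\|T^n\|^2=O(n^{m-3})$ yields an expansive and analytic $m$-isometric lifting. Their proof rests on the weighted shift model of \cite{M}, and it works whenever
\begin{equation}\label{eq:BMS}
\sum_{n\ge0}\frac{\|T^n\|^2}{(n+1)^{m-1}}<\infty .
\end{equation}
They asked whether order two is enough for power bounded operators. Suciu \cite{S2} recently showed that it is, and more generally that $T$ has an analytic $2$-isometric lifting if
\begin{equation}\label{eq:Suciu}
\sum_{n\ge0}\frac{\|T^n\|^2}{(n+1)^{3/2}}<\infty .
\end{equation}
He also used Rudin--Shapiro sums to construct an operator with $\|T^n\|\asymp n^{1/4}$ and no $2$-isometric lifting.

In this paper we determine, for every $m\ge2$, exactly which nondecreasing doubling bounds on $\|T^n\|$ force an $m$-isometric lifting. The criterion is stated in Theorem \ref{thm:main}. Its sufficiency, proved in the next section, needs no regularity and contains both \eqref{eq:BMS} and \eqref{eq:Suciu}. The gain is most visible at order three. There \eqref{eq:BMS} allows the growth $\sqrt n/(\log n)^\gamma$ for $\gamma>1/2$, while the criterion allows $\sqrt n/(\log\log n)^\gamma$ for $\gamma>1/2$. For odd $m$ we also obtain invertible dilations.

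Necessity is proved in Sections 3 and 4, and the last section evaluates the criterion. In particular, the order found in \cite{BMS} for the growth $\|T^n\|^2=O(n^p)$ cannot be lowered for any integer $p\ge1$, and \eqref{eq:Suciu} cannot be relaxed for bounds of regular growth.

Polynomials are viewed as functions on the unit circle $\T$, and $\int$, $\|\cdot\|_2$ refer to normalized Lebesgue measure. The \emph{spectrum} of $f=\sum\hat f(n)z^n$ is the set $\{n:\hat f(n)\ne0\}$. We put $Df=\sum n\hat f(n)z^n$. For analytic $f$ and a positive sequence $v$ we put
$$
Lf=\frac{f-\hat f(0)}z,\qquad \|f\|_v^2=\sum_{n\ge0}v(n)^2|\hat f(n)|^2 .
$$
The notation $a\lesssim b$ means $a\le Cb$ for a constant $C$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Throughout, $m\ge2$ is an integer and $\nu=(m-1)/2$.

\section{Existence of $m$-isometric liftings and dilations}

\subsection*{The growth condition.}
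Let $w=(w(n))_{n\ge0}$ be a positive sequence with $w(0)=1$. For integers $n,t,r\ge0$ set
$$
\sigma(n)=\sum_{k=0}^n\frac1{w(k)^2},\qquad
c_t=\Bigl(\frac1{2^{t(m-1)}\sigma(2^t)}\sum_{n<2^{t+2}}w(n)^2\Bigr)^{1/2},
$$
$$
J_r=\{t\ge0:\ 2^r\le\sigma(2^t)<2^{r+1}\}.
$$
The nonempty sets $J_r$ are consecutive intervals which partition the nonnegative integers. Define
$$
\lambda_r=\Bigl(\sum_{t\in J_r}c_t^2\Bigr)^{1/2},\qquad \Lambda_m(w)=\sum_{r\ge0}\lambda_r .
$$
We call $w$ a \emph{weight} if it is also nondecreasing and \emph{doubling}, that is, $w(2n+1)\le Kw(n)$ for some $K\ge2$ and all $n\ge0$. For a weight we have $\sigma(2n+1)\le2\sigma(n)$ and $\sigma(n)\ge n/w(n)^2$, and
\begin{equation}\label{eq:ct}
N^\nu c_t\asymp w(N)\sqrt{N/\sigma(N)}\le w(N)^2,\qquad N=2^t .
\end{equation}

\begin{theorem}\label{thm:main}
Let $m\ge2$ and let $w$ be a weight. The following are equivalent:
\begin{itemize}
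\item[(i)] $\Lambda_m(w)<\infty$;
\item[(ii)] every operator $T$ with $\|T^n\|=O(w(n))$ has an expansive and analytic $m$-isometric lifting;
\item[(iii)] every such operator has an $m$-isometric dilation.
\end{itemize}
If $m$ is odd, they are also equivalent to:
\begin{itemize}
\item[(iv)] every such operator has an invertible $m$-isometric dilation.
\end{itemize}
\end{theorem}

Each of (ii) and (iv) implies (iii). Propositions \ref{pr:lift} and \ref{pr:inv} show that (i) implies (ii) and (iv), and Theorem \ref{thm:nec} shows that (iii) implies (i).

\subsection*{Liftings.}
Fix $T\in\B(\h)$. Let $\PP$ be the space of analytic polynomials with coefficients in $\h$, and define $X:\PP\to\h$ by
$$
Xf=\sum_nT^n\hat f(n).
$$
Then $X(zf)=TXf$. The next lemma turns an upper bound for $X$ into a lifting. A fixed point argument serves the same purpose in \cite[Section 3]{S2}.

\begin{lemma}\label{le:norm}
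Let $Q$ be a nonnegative Hermitian form on $\PP$ which vanishes on constants and satisfies $\|g\|_2^2\le Q(g)$ and $\|Xg\|^2\lesssim Q(g)$ for $g\in z\PP$. Then there are $M>0$ and $A\in\B(\h)$, with $I\le A\le2I$, such that $X$ extends to a coisometry on the completion $\ka$ of $\PP$ in the norm
\begin{equation}\label{eq:norm}
\|f\|^2=\sum_n\langle A\hat f(n),\hat f(n)\rangle+MQ(f).
\end{equation}
If multiplication by $z$ is bounded on $\ka$, it is a lifting of $T$, once $\h$ is identified with $X^*\h$.
\end{lemma}

\begin{proof}
Let $\ka_1$ be the completion of $z\PP$ with respect to $Q$, and let $Y:\ka_1\to\h$ be the bounded extension of $X$. For $I\le A\le2I$, the form $\sum\langle A\hat g(n),\hat g(n)\rangle$ is represented on $\ka_1$ by an operator $\widetilde A\ge0$, and $\|\widetilde A_1-\widetilde A_2\|\le\|A_1-A_2\|$. With respect to \eqref{eq:norm}, the constants are orthogonal to $z\PP$ and
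$$
XX^*=A^{-1}+Y(M+\widetilde A)^{-1}Y^* .
$$
Take $M=\max\{4,2\|Y\|^2\}$. The map $A\mapsto\bigl(I-Y(M+\widetilde A)^{-1}Y^*\bigr)^{-1}$ sends the closed set $\{I\le A\le2I\}$ into itself. Its Lipschitz constant is at most $4\|Y\|^2M^{-2}\le1/2$. At its fixed point $XX^*=I$. The last assertion follows from $X(zf)=TXf$.
\end{proof}

We shall use a form $Q$ of Dirichlet type; compare \cite{Ri,O,Ry}. To bound $X$ we average the factorizations $T^n=T^{n-k}T^k$. This idea goes back to Peller \cite{P} and also underlies \cite{S2}. Here the average is adapted to $w$, and one average serves a whole block $J_r$.

\begin{proposition}\label{pr:lift}
Let $w$ be any positive sequence with $w(0)=1$ and $\Lambda_m(w)<\infty$. If $\|T^n\|=O(w(n))$, then $T$ has an expansive and analytic $m$-isometric lifting.
\end{proposition}

\begin{proof}
Below, $r$ runs over the indices with $J_r\neq\emptyset$. Put $n_r=2^{\min J_r}$ and
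$$
\theta_r=\frac1{\sigma(n_r)}\sum_{k=0}^{n_r}\frac{z^k}{w(k)^2}.
$$
Then $\theta_r(1)=1$ and $\|\theta_r\|_w^2=1/\sigma(n_r)\le2^{-r}$. For a scalar polynomial $\theta$, let $C_\theta$ be multiplication by $\sum_k\hat\theta(k)z^{-k}T^k$ on $L^2(\T,\h)$. For a constant $h\in\h$ we have $\|C_\theta h\|_2\lesssim\|\theta\|_w\|h\|$. Hence
\begin{equation}\label{eq:bracket}
[f]^2=\|f\|_2^2+\sum_r\lambda_r2^r\|C_{\theta_r}f\|_2^2
\end{equation}
satisfies $[h]\lesssim\|h\|$ and $[zf]=[f]$. It is thus a Hilbertian norm on the $\h$-valued trigonometric polynomials. Set
$$
Q(f)=\sum_{k\ge1}k^{m-2}[L^kf]^2,\qquad f\in\PP .
$$
This form vanishes on constants and dominates $\|\cdot\|_2^2$ on $z\PP$.

Let $g\in z\PP$. For each $t\ge0$ choose $k_t\in[2^t,2^{t+1})$ minimizing $[L^kg]$ on that interval, and call the minimum $e_t$. Then $\sum_t2^{2t\nu}e_t^2\le Q(g)$. Write $g=\sum_tg_t$, where
$$
g_t=z^{k_t}L^{k_t}g-z^{k_{t+1}}L^{k_{t+1}}g,\qquad [g_t]\le e_t+e_{t+1}.
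$$
Let $t\in J_r$. The spectrum of $g_t$ lies in $[n_r,2^{t+2})$, so $C_{\theta_r}g_t$ is an analytic polynomial of degree less than $2^{t+2}$. Also $XC_{\theta_r}g_t=Xg_t$, because $\theta_r(1)=1$. Therefore
$$
\|Xg_t\|\lesssim\Bigl(\sum_{n<2^{t+2}}w(n)^2\Bigr)^{1/2}\|C_{\theta_r}g_t\|_2
\lesssim c_t\lambda_r^{-1/2}\,2^{t\nu}(e_t+e_{t+1}).
$$
Since $\sum_r\sum_{t\in J_r}c_t^2/\lambda_r=\Lambda_m(w)$, the Cauchy--Schwarz inequality gives $\|Xg\|^2\lesssim Q(g)$. So Lemma \ref{le:norm} applies.

For $f\in\PP$ and $n\ge0$,
$$
Q(z^nf)=[f]^2\sum_{k=1}^nk^{m-2}+\sum_{k\ge1}(k+n)^{m-2}[L^kf]^2 .
$$
As $[f]\lesssim\|\hat f(0)\|+[Lf]$, multiplication by $z$ extends to an operator $S\in\B(\ka)$, which is a lifting of $T$. The right-hand side above is nondecreasing in $n$, and it is a polynomial in $n$ of degree less than $m$. Hence $S$ is an expansive $m$-isometry.

Finally, $Q$ is a countable sum of nonnegative forms which are continuous for $\|\cdot\|_2$. If $(f_j)\subset\PP$ is a Cauchy sequence in $\ka$ with $\|f_j\|_2\to0$, Fatou's lemma gives $Q(f_j)\le\liminf_iQ(f_j-f_i)\to0$. So the natural map $\ka\to H^2(\h)$ is injective. It sends $S^n\ka$ into $z^nH^2(\h)$, whence $S$ is analytic.
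\end{proof}

\begin{remark}\label{re:old}
Put $W_t=\sum_{n<2^{t+2}}w(n)^2$. Then
$$
\lambda_r^2\le2^{-r}\sum_t2^{-t(m-1)}W_t\lesssim2^{-r}\sum_n\frac{w(n)^2}{(n+1)^{m-1}} .
$$
Moreover $\sigma(2^t)W_t\ge4^t$ by the Cauchy--Schwarz inequality, so
$$
\Lambda_2(w)\le\sum_t2^{-3t/2}W_t\lesssim\sum_n\frac{w(n)^2}{(n+1)^{3/2}} .
$$
Thus Proposition \ref{pr:lift} covers both \eqref{eq:BMS} and \eqref{eq:Suciu}.
\end{remark}

\subsection*{Invertible dilations.}
Only odd orders need attention here, since an invertible $m$-isometry of even order is an $(m-1)$-isometry \cite[Proposition 1.23]{AS}.

\begin{proposition}\label{pr:inv}
Let $m\ge3$ be odd and let $w$ be nondecreasing, with $w(0)=1$ and $\Lambda_m(w)<\infty$. If $\|T^n\|=O(w(n))$, then $T$ has an invertible $m$-isometric dilation.
\end{proposition}

\begin{proof}
Now $\nu$ is a positive integer. We keep $n_r$ and $\theta_r$ from the previous proof. Let $\psi_t$ be the continuous function which equals $1$ at $2^t$, vanishes outside $(2^{t-1},2^{t+1})$, and is affine on the two remaining intervals. Then $\sum_{t\ge0}\psi_t(n)=1$ for $n\ge1$. Define
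$$
u_r=\sum_{t\in J_r}\sum_{n\ge1}\frac{\psi_t(n)}{n^\nu}z^n,\qquad
u_r'=n_r(1-z)u_r,\qquad
\theta_r'=\frac{1-\theta_r}{n_r(1-z)}=\frac1{n_r}\sum_{j=1}^{n_r}L^j\theta_r ,
$$
so that $u_r=\theta_ru_r+\theta_r'u_r'$. As $w$ is nondecreasing, $\|\theta_r'\|_w\le\|\theta_r\|_w$. The function $x^{-\nu}\psi_t(x)$ is $O(2^{-t\nu})$ and has Lipschitz constant $O(2^{-t\nu-t})$. Since the supports have bounded overlap, we get
$$
\|u_r\|_w+\|u_r'\|_w\lesssim2^{r/2}\lambda_r .
$$
Add the terms $\lambda_r2^r\|C_{\theta_r'}f\|_2^2$ to \eqref{eq:bracket}. We still have $[h]\lesssim\|h\|$ and $[zf]=[f]$. Put $Q(f)=[D^\nu f]^2$.

For $p\in\PP$, a scalar polynomial $\theta$ and a scalar power series $u$,
$$
\Bigl\|\sum_n\widehat{\theta u}(n)T^n\hat p(n)\Bigr\|
=\Bigl\|\sum_{l\ge0}\hat u(l)T^l\,\widehat{C_\theta p}(l)\Bigr\|\lesssim\|u\|_w\|C_\theta p\|_2 .
$$
If $g\in z\PP$ and $p=D^\nu g$, then $Xg=\sum_r\sum_n\hat u_r(n)T^n\hat p(n)$. Therefore
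$$
\|Xg\|\lesssim\sum_r2^{r/2}\lambda_r\bigl(\|C_{\theta_r}p\|_2+\|C_{\theta_r'}p\|_2\bigr)\lesssim\Lambda_m(w)^{1/2}Q(g)^{1/2},
$$
and Lemma \ref{le:norm} applies.

Use formula \eqref{eq:norm} on all $\h$-valued trigonometric polynomials, and let $\widehat\ka\supset\ka$ be the completion. For every integer $n$ we have $Q(z^nf)=[(D+n)^\nu f]^2$, a polynomial in $n$ of degree at most $m-1$. For $k<\nu$,
$$
[D^kf]\lesssim\sum_n|n|^k\|\hat f(n)\|\lesssim\|f\|_2+\|D^\nu f\|_2 .
$$
So multiplications by $z$ and $z^{-1}$ are bounded on $\widehat\ka$. The first is an invertible $m$-isometry whose restriction to $\ka$ is a lifting of $T$. It is therefore a dilation of $T$.
\end{proof}

\section{Operators with prescribed coefficients}

In this section and the next, $w$ is a weight with $\Lambda_m(w)=\infty$. Unless stated otherwise, constants depend only on $m$ and $w$. We construct operators of growth $w$ whose coefficients $\langle T^nx,y\rangle$ are large and oscillating on many dyadic intervals at once. The parts which come from different blocks $J_r$ will be concentrated on different subsets of $\T$.

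\subsection*{Selection of scales.}
For a set $E$ of nonnegative integers put
$$
\Lambda(E)=\sum_r\Bigl(\sum_{t\in E\cap J_r}c_t^2\Bigr)^{1/2}.
$$
This set function is subadditive and at most $\sum_{t\in E}c_t$. Let $\G=\{t:w(2^t)\ge2^{t/5}\}$. By \eqref{eq:ct}, $c_t\lesssim2^{-t/10}$ for $t\notin\G$. Hence $\Lambda(\G)=\infty$, and in particular $w$ is unbounded.

Let $r_0<r_1<\cdots$ be the finite or infinite list of indices $r$ with $J_r\cap\G\ne\emptyset$, and put $\G_s=\G\cap J_{r_s}$. Note that $t\ge s$ for $t\in\G_s$. Set
$$
d_s=4(s+1)^2,\qquad k_s=\min\{k:w(k)^2\ge d_s\},\qquad \ell_s=(s+1)d_sk_s .
$$

\begin{lemma}\label{le:scales}
There are $\delta>0$ and $t_*$ such that $\ell_s\le N^{1-\delta}\le N/8$ whenever $N=2^t$ with $t\in\G_s$ and $t\ge t_*$. Moreover,
\begin{equation}\label{eq:summable}
\sum_sw(\ell_s)^2\bigl(2^{-r_s}\sigma(\ell_s)\bigr)^{1/2}<\infty .
\end{equation}
\end{lemma}

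\begin{proof}
With $\beta=\log_2K$ we have $w(n)\le K(n/k)^\beta w(k)$ for $1\le k\le n$. Also $w(k_s)\le Kw(k_s-1)\le K\sqrt{d_s}$. Thus $w(\ell_s)\lesssim(s+1)^{3\beta+1}$. If $t\in\G_s$ is large, then $w(\ell_s)<N^{1/5}\le w(N)$. Hence $\ell_s<N$ and
$$
N^{1/5}\lesssim(N/\ell_s)^\beta(t+1)^{3\beta+1}.
$$
This proves the first assertion with $\delta=1/(10\beta)$.

If $s$ is large and $t\in\G_{\lfloor s/2\rfloor}$, then $w(2^t)\ge2^{\lfloor s/2\rfloor/5}>w(\ell_s)$. So $\sigma(\ell_s)\le\sigma(2^t)\le2^{r_s-s/2+1}$, and \eqref{eq:summable} follows.
\end{proof}

Given numbers $\omega_s\in\T$, define
$$
p_s=d_s^{-1/2}\sum_{l=0}^{d_s-1}(\omega_sz^{k_s})^l,\qquad
v_s(n)=w(n)\min\Bigl\{\frac{\sigma(n)}{2^{r_s}},\frac{2^{r_s}}{\sigma(n)}\Bigr\}^{1/4}.
$$
The doubling properties of $w$ and $\sigma$, and the summation of two geometric series, give
\begin{equation}\label{eq:v}
v_s(j)\asymp v_s(n)\quad(n\le j\le2n+1),\qquad \sum_sv_s(n)^2\lesssim w(n)^2 .
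\end{equation}
For scalar analytic polynomials put
$$
\|f\|_*^2=\|f\|_w^2+\sum_s\|p_sf\|_{v_s}^2 .
$$

\begin{lemma}\label{le:star}
We have $\|p_sf\|_2\le2\|f\|_w$, $\|1\|_*\lesssim1$ and $\|z^nf\|_*\lesssim w(n)\|f\|_*$.
\end{lemma}

\begin{proof}
If $\deg f<k_s$, then $\|p_sf\|_2=\|f\|_2$. If the spectrum of $f$ lies in $[k_s,\infty)$, then $\|p_sf\|_2\le\sqrt{d_s}\|f\|_2\le\|f\|_w$. This gives the first estimate. The second follows from \eqref{eq:summable}, since $\|p_s\|_2=1$ and $\deg p_s\le\ell_s$.

For the third, note that $w(i+n)\le Kw(i)w(n)$ and, by \eqref{eq:v}, that $v_s(i+n)\lesssim v_s(i)+v_s(n)$. Thus
$$
\|z^np_sf\|_{v_s}^2\lesssim\|p_sf\|_{v_s}^2+v_s(n)^2\|f\|_w^2 ,
$$
and it remains to sum over $s$.
\end{proof}

\subsection*{The construction.}
Let $\varepsilon_n=\pm1$ be the Rudin--Shapiro signs \cite{Ru}, which are also used for the example in \cite{S2}. On $\T$ they satisfy $|\sum_{n\in I}\varepsilon_nz^n|\le\sqrt{2|I|}$ for every dyadic interval $I=[l2^j,(l+1)2^j)$. Any finite interval of nonnegative integers is a disjoint union of dyadic ones, with at most two of each length. So the bound $10\sqrt{|I|}$ holds for all intervals. For $N=2^t$ put
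$$
R_t=N^{-1/2}\sum_{N\le n<2N}\varepsilon_nz^n ,\qquad \|R_t\|_2=1,\quad\|R_t\|_\infty\le\sqrt2 .
$$
Let $E\subset\G\cap[t_*,\infty)$ be finite, and let $\eta_t=\pm1$ for $t\in E$. Write $s(t)=s$ when $t\in\G_s$, and define
\begin{equation}\label{eq:phi}
\varphi(f)=\sum_{t\in E}\eta_t2^{t\nu}c_t\int f\,|p_{s(t)}|^2\,\overline{R_t}.
\end{equation}

\begin{proposition}\label{pr:real}
There are an operator $T$ on a separable Hilbert space and vectors $x,y$ such that
$$
\|T^n\|\asymp w(n),\qquad\|x\|+\|y\|\lesssim1,\qquad\langle f(T)x,y\rangle=\varphi(f)
$$
for all scalar analytic polynomials $f$. The constants do not depend on $E$, $(\omega_s)$ or $(\eta_t)$.
\end{proposition}

\begin{proof}
For $t\in E$ we abbreviate $N=2^t$, $s=s(t)$, $r=r_s$ and $\gamma_t=N^\nu c_t$. Let $R_t'=\eta_t(\omega_sz^{k_s})^{d_s-1}R_t$. Its spectrum lies in $[N,3N)$, and $\eta_t|p_s|^2\overline{R_t}=p_s^2\overline{R_t'}$. We first show that
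\begin{equation}\label{eq:hankel}
\gamma_t\Bigl|\int z^nFG\,\overline{R_t'}\Bigr|\lesssim w(N)\bigl(\|F\|_{v_s}\|G\|_2+\|F\|_2\|G\|_{v_s}\bigr)
\end{equation}
for all $n\ge0$ and all analytic polynomials $F,G$.

Let $F_j,G_j$ be the parts of $F,G$ with spectrum in $[2^j-1,2^{j+1}-1)$. Then
$$
FG=\sum_jF_j\sum_{i\le j}G_i+\sum_jG_j\sum_{i<j}F_i .
$$
Only the terms with $j\le t+1$ contribute to the integral. The $j$th term of either sum has spectrum in an interval of length $2^{j+2}$, and the part of $R_t'$ on any such interval is $O(2^{j/2}N^{-1/2})$ on $\T$. So the first sum contributes at most a constant times
$$
N^{-1/2}\|G\|_2\sum_{j\le t+1}2^{j/2}\|F_j\|_2\lesssim N^{-1/2}\|G\|_2\|F\|_{v_s}\Bigl(\sum_{i\le N}v_s(i)^{-2}\Bigr)^{1/2},
$$
where we used \eqref{eq:v}. Since $2^r\le\sigma(N)<2^{r+1}$,
$$
\sum_{i\le N}v_s(i)^{-2}\lesssim2^{r/2}\sum_{i\le N}\frac{w(i)^{-2}}{\sigma(i)^{1/2}}\le2^{r/2+1}\sigma(N)^{1/2}\lesssim\sigma(N).
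$$
The second sum is treated in the same way, and \eqref{eq:hankel} follows from \eqref{eq:ct}.

Let $\pi_t$ be the truncation of a polynomial to the degrees at most $N/2$. Consider the bilinear form
$$
\Phi(f,g)=\sum_{t\in E}\gamma_t\int(p_sf)\,\pi_t(p_sg)\,\overline{R_t'} .
$$
As $\deg p_s\le N/8$, we have $\Phi(f,1)=\varphi(f)$ and $\Phi(1,g)=0$. We claim that
\begin{equation}\label{eq:comm}
|\Phi(z^nf,g)-\Phi(f,z^ng)|\lesssim w(n)\|f\|_*\|g\|_*,\qquad n\ge1 .
\end{equation}
The difference equals $\sum_t\gamma_t\int z^n(p_sf)G_{t,n}\overline{R_t'}$, where $G_{t,n}$ is the part of $p_sg$ with spectrum in $(N/2-n,N/2]$. The terms with $N\le n/3$ vanish. There are at most five terms with $n/3<N\le8n$. Each of them is $O(w(n)\|f\|_*\|g\|_*)$, by \eqref{eq:hankel} and Lemma \ref{le:star}.

If $N>8n$, only the coefficients of $p_sf$ and $p_sg$ with indices in $[N/4,3N]$ are involved. Let $\Pi_t$ be the truncation to this interval. On it $v_s\asymp w(N)$, while $\gamma_t\lesssim w(N)^2$ by \eqref{eq:ct}. So the corresponding term is at most a constant times
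$$
\|\Pi_t(p_sf)\|_{v_s}\|\Pi_t(p_sg)\|_{v_s}.
$$
These intervals have bounded overlap. By the Cauchy--Schwarz inequality, the terms with $N>8n$ add up to $O(\|f\|_*\|g\|_*)$. This proves \eqref{eq:comm}.

The functional $\Phi(f,\cdot)$ is bounded for $\|\cdot\|_*$, since $E$ is finite, and it depends linearly on $f$. Hence
$$
\|f\|^2=\|f\|_*^2+\sup_{\|g\|_*\le1}|\Phi(f,g)|^2
$$
defines a Hilbertian norm. Lemma \ref{le:star} and \eqref{eq:comm} give $\|z^nf\|\lesssim w(n)\|f\|$. Let $T$ be multiplication by $z$ on the completion, and let $x=1$. Then $\|x\|=\|1\|_*\lesssim1$ and $\|T^nx\|\ge w(n)$. Finally $|\varphi(f)|\le\|1\|_*\|f\|$, so $\varphi$ is represented by a vector $y$ with $\|y\|\lesssim1$.
\end{proof}

\section{Operators without $m$-isometric dilations}

We now find polynomials $f$ for which $\varphi(f)$ is large, although $\|f(S)\|$ stays bounded for any given $m$-isometry $S$.

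\subsection*{Estimates for $m$-isometries.}
Let $S\in\B(\ka)$ be an $m$-isometry, with $B_k$ as in \eqref{eq:B}. For $x\in\ka$ and integers $M,N\ge1$ define on $\T$
$$
\rho_M(z)=\sum_{n=0}^{M-1}z^{-n}S^nx,\qquad\Omega_N(z)=\sum_{j=1}^{m+1}\|\rho_{jN}(z)\|^2 .
$$

\begin{lemma}\label{le:one}
Let $u$ be a scalar analytic polynomial of degree at most $N$, and let $0\le k<m$. With constants depending only on $m$,
$$
\max_{0\le n\le N}\|S^nu(S)x\|^2\lesssim\frac1N\int|u|^2\Omega_N,\qquad
|\langle B_ku(S)x,x\rangle|\lesssim\frac1{N^{k+1}}\int|u|\,\Omega_N .
$$
\end{lemma}

\begin{proof}
Let $q(n)=\sum_{k<m}q_kn^k$. Then $\Sigma(M)=\sum_{0\le n<M}q(n)$ is a polynomial of degree at most $m$, with $\Sigma(0)=0$ and $q(n)=\Sigma(n+1)-\Sigma(n)$. Lagrange interpolation of $\Sigma$ at $0,N,\dots,mN$ gives
$$
|q_k|\lesssim N^{-k-1}\max_{1\le j\le m}|\Sigma(jN)| .
$$
For $0\le n<jN$, the coefficient of $z^{-n}$ in $u\rho_{(j+1)N}$ is $S^nu(S)x$. By Parseval's identity,
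\begin{align*}
\sum_{n<jN}\|S^nu(S)x\|^2&\le\int|u|^2\|\rho_{(j+1)N}\|^2,\\
\sum_{n<jN}\langle S^nu(S)x,S^nx\rangle&=\int u\,\langle\rho_{(j+1)N},\rho_{jN}\rangle .
\end{align*}
It remains to apply the bound on $q_k$ to $q(n)=\|S^nu(S)x\|^2$ and to $q(n)=\langle S^nu(S)x,S^nx\rangle$.
\end{proof}

\begin{lemma}\label{le:mu}
Let $\|x\|=1$. There is a positive linear functional $\mu$ on the trigonometric polynomials such that $\mu(1)\lesssim1$ and
$$
\int h\,\Omega_N\lesssim N^m\bigl(\mu(h)+\ell/N\bigr)
$$
whenever $0\le h\le1$ has spectrum in $[-\ell,\ell]$ and $1\le\ell\le N$. The constants depend only on $m$ and $S$.
\end{lemma}

\begin{proof}
For $M\ge d\ge0$ we have $\int z^d\|\rho_M\|^2=\sum_{n<M-d}\langle S^nS^dx,S^nx\rangle$. By \eqref{eq:B}, $\int h\|\rho_M\|^2$ therefore agrees for $M\ge\ell$ with a polynomial in $M$ of degree at most $m$. Its coefficient of $M^m$ is
$$
\mu(h)=\lim_{M\to\infty}M^{-m}\int h\|\rho_M\|^2,
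$$
which is linear and positive in $h$. If $0\le h\le1$, then $0\le\int h\|\rho_M\|^2\le\sum_{n<M}\|S^nx\|^2\lesssim M^m$. So $\mu(1)\lesssim1$, and interpolation at $\ell,2\ell,\dots,(m+1)\ell$ shows that the coefficient of $M^k$ is $O(\ell^{m-k})$. Now take $M=N,\dots,(m+1)N$.
\end{proof}

We need one more consequence of interpolation, this time at multiples of $\lfloor N/m\rfloor$. There is a constant $A_m$ such that
\begin{equation}\label{eq:markov}
|q(n)-q(0)|\le A_m\frac{|n|}N\max_{l=0,\dots,N}|q(l)|,\qquad|n|\le N,
\end{equation}
for every integer $N\ge m$ and every polynomial $q$ of degree less than $m$.

\subsection*{Test polynomials.}
Fix an integer $\tau$ with $2^\tau\ge\max\{32,4A_m,3(m+1)\}$. Call a finite set $E=\{t_1<t_2<\cdots\}\subset\G$ \emph{admissible} if $t_1\ge\max\{t_*,\tau\}$ and $t_{j+1}-t_j\ge\tau$. Splitting $\G$ into residue classes modulo $\tau$, we see that $\Lambda(E)$ is unbounded on admissible sets.

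Fix an admissible $E$, and parameters $\omega_s,\eta_t$ as in Section 3. Put
$$
h_s=\frac{|p_s|^2}{d_s}\prod_{i<s}\Bigl(1-\frac{|p_i|^2}{d_i}\Bigr).
$$
The spectrum of $h_s$ lies in $[-\ell_s,\ell_s]$. Since $|p_s|^2\le d_s$, we have $h_s\ge0$ and, by telescoping, $\sum_sh_s\le1$.

Write $N_j=2^{t_j}$ and $s_j=s(t_j)$ for $j\ge1$, and put $N_0=a_0=1$. For a number $\epsilon\in(0,1)$ to be fixed below and $j\ge1$, let
$$
a_j=\epsilon\,c_{t_j}\Bigl(\sum_{t\in E\cap\G_{s_j}}c_t^2\Bigr)^{-1/2},\qquad
b_j=\sum_{i=0}^{j-1}a_i(N_i/N_j)^{1/2}\le\sum_{i=0}^{j-1}a_i2^{i-j}\le1 .
$$
For each $s$, the indices $j$ with $s_j=s$ form an interval, on which $\sum a_j^2\le\epsilon^2$. On this interval also $\sum b_j^2\lesssim1$. Indeed, Young's inequality handles the indices $i$ in the interval, and the earlier indices contribute a geometrically decreasing sequence. Thus
\begin{equation}\label{eq:ab}
\sum_{j:\,s_j=s}(a_j^2+a_jb_j)\lesssim\epsilon\qquad\text{for every }s .
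\end{equation}

Let $\kappa=\lfloor\nu\rfloor$. We define $\C^2$-valued polynomials $F_j$ and $V_j=(V_j^1,V_j^2)$ by $F_0=(0,z)$ and
\begin{equation}\label{eq:F}
\begin{gathered}
V_j=D^\kappa(F_0+\dots+F_j),\qquad V_j^\perp=\bigl(\overline{V_j^2},-\overline{V_j^1}\bigr),\\
F_j=\eta_{t_j}a_jN_j^{-\nu}\,zR_{t_j}\,h_{s_j}V_{j-1}^\perp\qquad(j\ge1).
\end{gathered}
\end{equation}
This recursion adapts Fournier's construction \cite{F} of bounded analytic functions with prescribed lacunary coefficients. Its purpose is to make $F_j$ orthogonal to $V_{j-1}$ at each point of $\T$. Since $\ell_{s_j}\le N_j/8$ and $3N_{j-1}\le N_j/8$, induction shows that the spectrum of $F_j$ lies in $[N_j/2,3N_j]$. These intervals are pairwise disjoint. Let $f_E$ be the first coordinate of $\sum_jF_j$.

\begin{lemma}\label{le:bounded}
If $\epsilon$ is small enough, depending only on $m$ and $w$, then $|V_j|\le2$ on $\T$ for all $j$. Consequently
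\begin{equation}\label{eq:Fbound}
|F_j|\le3a_jN_j^{-\nu}h_{s_j}\quad(j\ge1),\qquad
\|D^kF_j\|_\infty\lesssim a_jN_j^{k-\nu}\quad(j\ge0,\ 0\le k<m).
\end{equation}
\end{lemma}

\begin{proof}
We have $|V_0|=1$. Suppose that $|V_i|\le2$ for $i<j$. Then \eqref{eq:Fbound} holds up to the index $j$, by \eqref{eq:F} and Bernstein's inequality. Hence, for $1\le l\le\kappa$,
$$
\|D^lV_{j-1}^\perp\|_\infty\lesssim\sum_{i<j}a_iN_i^l\le b_jN_j^l,\qquad
\|D^lh_{s_j}\|_\infty\le N_j^{l-\delta}.
$$
Leibniz's rule now gives, pointwise on $\T$,
$$
D^\kappa F_j=\eta_{t_j}a_jN_j^{-\nu}D^\kappa(zR_{t_j})\,h_{s_j}V_{j-1}^\perp+O\bigl(a_jb_jh_{s_j}+a_jN_j^{-\delta}\bigr).
$$
The main term is $O(a_jh_{s_j})$ and is orthogonal to $V_{j-1}$. Therefore
$$
|V_j|^2\le|V_{j-1}|^2+C\bigl((a_j^2+a_jb_j)h_{s_j}+a_jN_j^{-\delta}\bigr).
$$
The same inequality holds for the smaller indices. Summing, and using \eqref{eq:ab} and $\sum_sh_s\le1$, we get $|V_j|^2\le1+C'\epsilon$, with $C'$ depending only on $m$ and $w$. It suffices to take $C'\epsilon\le3$.
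\end{proof}

From now on $\epsilon$ is fixed as in this lemma.

\begin{lemma}\label{le:large}
The parameters $\omega_s,\eta_t$ can be chosen so that $|\varphi(f_E)|\ge\epsilon\Lambda(E)/3$.
\end{lemma}

\begin{proof}
The spectrum of $|p_{s_j}|^2R_{t_j}$ also lies in $[N_j/2,3N_j]$. So \eqref{eq:phi} and \eqref{eq:F} give
$$
\varphi(f_E)=\sum_{j\ge1}a_jc_{t_j}\int|R_{t_j}|^2\,|p_{s_j}|^2h_{s_j}\,z\overline{V_{j-1}^2}.
$$
Choose all parameters independently and uniformly at random. For fixed $(\omega_s)$, each difference $V_i-V_{i-1}$ is $\eta_{t_i}$ times a function of the earlier signs. Hence the mean of $z\overline{V_{j-1}^2}$ over the signs is $1$. At each point of $\T$, the mean of $|p_s|^2h_s$ over the $\omega_i$ is
$$
\frac{2d_s^2+1}{3d_s^2}\prod_{i<s}\Bigl(1-\frac1{d_i}\Bigr)\ge\frac23\Bigl(1-\frac{\pi^2}{24}\Bigr)\ge\frac13 .
$$
So the mean of $\varphi(f_E)$ is at least $\frac13\sum_{j\ge1}a_jc_{t_j}=\epsilon\Lambda(E)/3$.
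\end{proof}

\begin{proposition}\label{pr:small}
For every $m$-isometry $S$ there is a constant $C_S$ such that $\|f_E(S)\|\le C_S$ for all admissible $E$ and all choices of $\omega_s,\eta_t$.
\end{proposition}

\begin{proof}
In this proof constants may also depend on $S$. Fix a unit vector $x\in\ka$. For $F=(F^1,F^2)$ write $F(S)x=(F^1(S)x,F^2(S)x)\in\ka\oplus\ka$, and let $S$ act coordinatewise. It suffices to bound
$$
M=\max_j\|(F_0+\dots+F_j)(S)x\| .
$$
Let this maximum be attained at $j=e$. We expand $M^2$ into diagonal and mixed terms.

Take $\mu$ from Lemma \ref{le:mu} and put $\xi_j=\mu(h_{s_j})+N_j^{-\delta}$. Since $\sum_s\mu(h_s)\le\mu(1)$, \eqref{eq:ab} gives
\begin{equation}\label{eq:xi}
\sum_{j\ge1}(a_j^2+a_jb_j)\xi_j\lesssim1 .
\end{equation}
By \eqref{eq:Fbound}, and by Lemmas \ref{le:one} and \ref{le:mu} with $N=3N_j$,
\begin{equation}\label{eq:diag}
\max_{0\le n\le N_j}\|S^nF_j(S)x\|^2\lesssim a_j^2\xi_j,\qquad j\ge1 .
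\end{equation}
So the diagonal terms have a bounded sum.

For $0\le a\le b$ we have $\langle S^bx,S^ax\rangle=\sum_ka^k\langle B_kS^{b-a}x,x\rangle$. Hence, for $0\le i<j$,
$$
\langle F_j(S)x,F_i(S)x\rangle=\sum_{k=0}^{m-1}I_{ij}^k,\qquad I_{ij}^k=\langle B_ku_{ij}^k(S)x,x\rangle ,
$$
where $u_{ij}^k(z)=\langle F_j(z),(D^kF_i)(z)\rangle_{\C^2}$ is an analytic polynomial of degree at most $3N_j$. We distinguish three cases.

\emph{Case $k>\nu$.} By \eqref{eq:Fbound}, $|u_{ij}^k|\lesssim a_ia_jN_i^{k-\nu}N_j^{-\nu}h_{s_j}$. The same two lemmas give
$$
|I_{ij}^k|\lesssim a_ia_j(N_i/N_j)^{k-\nu}\xi_j .
$$
As $k-\nu\ge1/2$, we obtain $\sum_{i<j}|I_{ij}^k|\lesssim\sum_ja_jb_j\xi_j\lesssim1$ from \eqref{eq:xi}.

\emph{Case $k=\nu$.} Then $k=\kappa$, and $\sum_{i=0}^{j-1}u_{ij}^k=\langle F_j,V_{j-1}\rangle_{\C^2}=0$ for each $j$. So these terms cancel.

\emph{Case $k<\nu$.} For $0\le i<e$ put $H_i=F_{i+1}+\dots+F_e$. Let $q_i$ be the polynomial with $q_i(n)=\|S^nH_i(S)x\|^2$ for $n\ge0$. Put $\Theta_i=\max\{q_i(n):n=0,\dots,N_{i+1}\}$, and $H_e=0$, $\Theta_e=0$. We have $q_i(0)\le4M^2$. Write $H_i=F_{i+1}+H_{i+1}$, and apply \eqref{eq:diag} to the first summand and \eqref{eq:markov} to the second. This gives
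$$
\Theta_i\le C+2\bigl(4M^2+A_m2^{-\tau}\Theta_{i+1}\bigr)\le C+8M^2+\tfrac12\Theta_{i+1}.
$$
Therefore $\Theta_i\lesssim1+M^2$ and, by \eqref{eq:markov} again,
\begin{equation}\label{eq:tail}
|q_i(n)|\lesssim1+M^2,\qquad|n|\le N_{i+1}.
\end{equation}

Let $N=3N_i$. The polynomial $z^{-N}H_i$ is analytic, so we may set $(x_1,x_2)=(z^{-N}H_i)(S)x$. Then
$$
\|S^nx_1\|^2+\|S^nx_2\|^2=q_i(n-N),\qquad n\ge0,
$$
because both sides are polynomials in $n$ which agree for $n\ge N$. For $l=1,2$ let $u_l=z^N\overline{D^kF_i^l}$. This is an analytic polynomial of degree at most $N$, and $\|u_l\|_\infty\lesssim N_i^{-1/2}$ by \eqref{eq:Fbound}. Apply Lemma \ref{le:one} to the vector $x_l$. As $(m+1)N\le N_{i+1}$, we get from \eqref{eq:tail}
$$
\|u_l(S)x_l\|^2\lesssim\|u_l\|_\infty^2\max_{0\le n<(m+1)N}\|S^nx_l\|^2\lesssim N_i^{-1}(1+M^2).
$$
Since $\sum_{j=i+1}^eu_{ij}^k(S)x=u_1(S)x_1+u_2(S)x_2$, it follows that
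$$
\Bigl|\sum_{0\le i<j\le e}I_{ij}^k\Bigr|\lesssim(1+M)\sum_iN_i^{-1/2}\lesssim1+M .
$$

Altogether $M^2\lesssim1+M$, and so $M\lesssim1$.
\end{proof}

The next result completes the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:nec}
Let $w$ be a weight with $\Lambda_m(w)=\infty$. There is an operator $T$ on a separable Hilbert space which satisfies $\|T^n\|\asymp w(n)$ and has no $m$-isometric dilation.
\end{theorem}

\begin{proof}
Choose admissible sets $E_i$ with $\Lambda(E_i)\to\infty$. For each of them choose the parameters as in Lemma \ref{le:large}, and let $T_i,x_i,y_i$ be given by Proposition \ref{pr:real}. Then $T=\bigoplus_iT_i$ satisfies $\|T^n\|\asymp w(n)$. If $S$ were an $m$-isometric dilation of $T$, Proposition \ref{pr:small} would give
$$
\frac\epsilon3\Lambda(E_i)\le|\langle f_{E_i}(T)x_i,y_i\rangle|=|\langle f_{E_i}(S)x_i,y_i\rangle|\lesssim C_S
$$
for all $i$, which is impossible.
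\end{proof}

\section{Optimal orders}

Away from the growth $\sqrt n$, the criterion reduces to the series in \eqref{eq:BMS} and \eqref{eq:Suciu}.

\begin{corollary}\label{co:series}
Let $w$ be a weight.
\begin{itemize}
\item[(a)] Suppose that $w(n)\lesssim(n/k)^\beta w(k)$ for $1\le k\le n$, with some $\beta<1/2$. All operators with $\|T^n\|=O(w(n))$ have $2$-isometric liftings if and only if $\sum_{n\ge1}w(n)^2n^{-3/2}<\infty$.
\item[(b)] Suppose that $\sum_nw(n)^{-2}<\infty$. All operators with $\|T^n\|=O(w(n))$ have $m$-isometric liftings if and only if $\sum_{n\ge1}w(n)^2n^{1-m}<\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
In case (a) we have $\sigma(n)\asymp n/w(n)^2$ for $n\ge1$. So $\sigma(2^{t+j})\gtrsim2^{j(1-2\beta)}\sigma(2^t)$, and the sets $J_r$ have bounded size. By \eqref{eq:ct}, $\Lambda_2(w)\asymp\sum_t2^{-t/2}w(2^t)^2$. In case (b) only finitely many $J_r$ are nonempty, and $\Lambda_m(w)^2\asymp\sum_t2^{-t(m-2)}w(2^t)^2$. In both cases Theorem \ref{thm:main} applies.
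\end{proof}

The critical growth at order three is covered by neither case, and an iterated logarithm appears there.

\begin{corollary}\label{co:log}
Let $\gamma\ge0$, and for large $n$ put
$$
w_m(n)=\begin{cases}
n^{1/4}(\log n)^{-\gamma},&m=2,\\
n^{1/2}(\log\log n)^{-\gamma},&m=3,\\
n^{(m-2)/2}(\log n)^{-\gamma},&m\ge4 .
\end{cases}
$$
Every operator with $\|T^n\|=O(w_m(n))$ has an $m$-isometric lifting if and only if $\gamma>1/2$.
\end{corollary}

\begin{proof}
Choose a weight $w$ comparable to $w_m$ for large $n$. For $m\ne3$ apply Corollary \ref{co:series}. Let $m=3$. For large $t$,
$$
\sigma(2^{t+1})-\sigma(2^t)\asymp(\log t)^{2\gamma},\qquad\sigma(2^t)\asymp t(\log t)^{2\gamma}.
$$
So for large $r$ we have $\log t\asymp r$ on $J_r$, and $|J_r|\asymp2^rr^{-2\gamma}$. By \eqref{eq:ct}, $c_t^2\asymp2^{-r}r^{-2\gamma}$ on $J_r$. Hence $\lambda_r\asymp r^{-2\gamma}$, which is summable exactly when $\gamma>1/2$.
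\end{proof}

\begin{corollary}\label{co:power}
Let $\alpha\ge0$. The least $m$ such that every operator with $\|T^n\|=O(n^\alpha)$ has an $m$-isometric lifting is
$$
m(\alpha)=\begin{cases}2,&0\le\alpha<1/4,\\ \lfloor2\alpha\rfloor+3,&\alpha\ge1/4 .\end{cases}
$$
The same value is optimal for dilations. For odd $m\ge3$, all these operators have invertible $m$-isometric dilations if and only if $m>2\alpha+2$.
\end{corollary}

\begin{proof}
Take $w(n)=(n+1)^\alpha$. By Remark \ref{re:old}, $\Lambda_2(w)<\infty$ for $\alpha<1/4$, and $\Lambda_m(w)<\infty$ for $m>2\alpha+2$. Corollary \ref{co:log} with $\gamma=0$ excludes $m=2$ when $\alpha\ge1/4$, and it excludes every $m$ with $3\le m\le2\alpha+2$. Order one is excluded because the class contains operators of norm greater than one. All assertions now follow from Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
For $m=2$, the positive parts of these three corollaries and the failure at the growth $n^{1/4}$ are due to Suciu \cite{S2}. The positive part of Corollary \ref{co:series}(b) is \eqref{eq:BMS}.

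Theorem \ref{thm:main} concerns whole growth classes. An individual operator may have an $m$-isometric lifting although its growth violates the criterion, as the $m$-isometries themselves show. Monotonicity and doubling are used in our proof of necessity, and we make no converse claim for irregular sequences $w$.
\end{remark}

\end{document}
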